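\documentclass[12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}

\begin{document}

\title[Dimension of Webster's link homology]{Webster's Link Homology Is Finite Dimensional Only for Minuscule Colors}
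\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Webster's conjecture that his homology of a colored link has infinite dimension as soon as one color is not minuscule. The result holds for every simple Lie algebra, every link, and every field. We pass from Webster's categories to a model glued from the tensor factors, of the kind McMillan uses for tensor $2$-products, and then deform the gluing to zero. The method also gives spectral sequences that split links, split colors, and unfold Dynkin diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The Reshetikhin--Turaev construction \cite{RT} assigns a Laurent polynomial to a link whose components are colored by dominant weights of a simple Lie algebra $\g$. Webster \cite{We} categorified all of these invariants, using categories that represent tensor products of simple modules. In type $A$ his homology groups agree with those of Khovanov and Khovanov--Rozansky, and with the colored versions defined by categorified projectors \cite{WeGr,MW}.

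These groups can have infinite total dimension. Webster showed that the dimension is finite when all colors are minuscule. He found it to be infinite for the unknot colored by the adjoint representation of $\mathfrak{sl}_2$, and he conjectured that it is finite \emph{only} when all colors are minuscule \cite[\S8.2]{We}. The answer decides for which colors the theory can behave as Khovanov homology does. For example, functoriality under all cobordisms would make the homology of the unknot a Frobenius algebra, hence finite dimensional. In types $E_8$, $F_4$ and $G_2$ the conjecture excludes every nonzero color.

The earlier evidence known to us is in type $A$. Colored unknots for $\mathfrak{sl}_2$ were studied by Cooper--Krushkal \cite{CoK} and Frenkel--Stroppel--Sussan \cite{FSS}. Hogancamp \cite{Ho} made colored $\mathfrak{sl}_2$ homology a finitely generated module over a polynomial ring. Ballinger--Gorsky--Hogancamp--Wang \cite{BGHW} computed a deformation of the $\mathfrak{gl}_N$ homology of the unknot colored by a symmetric power. These works describe a color by a projector on a tensor power of the vector representation. That approach is unavailable in general, since $\g$ may have no nontrivial minuscule representation.

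\subsection{Result}

Write $\cH_\g(K,\lambda)$ for Webster's homology of an oriented link $K$ with coloring $\lambda$. A change of framing only shifts the gradings, and we ignore such shifts. We count $0$ as a minuscule weight.

\begin{thm*}[Main result]
Suppose we are given:
\begin{itemize}
\item a field $k$ of coefficients,
\item a finite dimensional complex simple Lie algebra $\g$,
\item a link $K$, with a coloring $\lambda$ of its components by dominant weights.
\end{itemize}
Then $\cH_\g(K,\lambda)$ is finite dimensional if and only if every color is minuscule.
\end{thm*}

The `if' part is due to Webster. One step in our proof of the converse is of independent interest. Let $\g^\sharp$ be $\g$ in the simply laced case, and let it have type $D_{n+1}$, $A_{2n-1}$, $E_6$, $D_4$ when $\g$ has type $B_n$, $C_n$, $F_4$, $G_2$ respectively. A dominant weight $\kappa$ of $\g$ has a lift $\kappa^\sharp$ to $\g^\sharp$ (Def.~\ref{def:unfold}).

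\begin{thm*}[Splitting]
Let $k=\mathbb{C}$, and let $\mu$ and $\kappa$ be colorings of $K$. There is a spectral sequence
\[
\cH_\g(K,\mu+\kappa)\ \Longrightarrow\ \cH_\g(K,\mu)\otimes\cH_{\g^\sharp}(K,\kappa^\sharp).
\]
\end{thm*}

Components colored by $0$ may be erased. So the theorem extends to all types the link splitting of Batson--Seed \cite{BS} and Cautis--Kamnitzer \cite{CK}. For knots it splits the color, as was done in type $A$ by Cautis--Lauda--Sussan \cite{CLS} and for HOMFLY-PT homology by Wedrich \cite{Wd}. With $\mu=0$ it relates different Lie algebras. For instance, it gives a spectral sequence from the homology for the vector representation of $\mathfrak{sp}_{2n}$ to the $\mathfrak{sl}_{2n}$ homology of Khovanov--Rozansky.

\subsection{Technique}

McMillan \cite{Mc}, building on unpublished work of Rouquier, describes the tensor $2$-product of $\mathcal{L}(1)$ with a $2$-representation of $\mathfrak{sl}_2^+$ by two derived equivalent algebras. The first is triangular. It is glued from the factors along the bimodule $E_y=E[y]/(x-y)$, and the generator $E$ acts on it by a cone. The second is obtained by tilting, and $E$ acts on it by a bimodule. Ebert and Rouquier \cite{ER} have identified a version of the second model with one of Webster's categories.

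McMillan passes from the glued model to the tilted one in order to construct an action. We go in the opposite direction, for all $\g$, in order to compute. In the glued model a crossing becomes a matrix of bimodule complexes
\[
\mathcal{F}_\gamma\Lo_{R(\gamma)}\mathcal{E}_\gamma ,
\]
where $R(\gamma)$ is a quiver Hecke algebra, and $\mathcal{F}_\gamma$ and $\mathcal{E}_\gamma$ are induction and restriction on the two strands. For a simple root $\gamma$ this is the cone of a difference of two dots, just as $E_y$ is. The complex of a link is then filtered by finitely many \emph{states}, which assign a weight to each segment of a diagram.

Suppose $K$ is a knot colored by the highest short root. Then exactly one state has infinite dimensional cohomology, namely the Hochschild homology of a zigzag algebra. This proves the conjecture in that case. We reduce the general case to a similar count using two deformations.

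\subsection{Explanation}

For a general color many states are infinite dimensional, and they could cancel. The Euler characteristic cannot exclude this, since it is a Laurent polynomial. We need a way to isolate a few states from the rest.

The two-term complex with differential $x-y$ that resolves $E_y$ is half of a matrix factorization of $t(x-y)$:
\[
E[y]\xrightarrow{\ x-y\ }E[y]\xrightarrow{\ t\ }E[y].
\]
This is contractible when either entry is invertible. Making $x-y$ invertible amounts to separating the eigenvalues of the dots, and it leads to the splitting theorem. Making $t$ invertible amounts to turning on a potential that is a sum of dots. This plays the role of the deformations of Lee \cite{Lee} and Rose--Wedrich \cite{RW}. We put the potential on the vertices outside a subdiagram $J$. The states lying on the corresponding face of the weight polytope then form a direct summand. Neither deformation can increase the dimension, and $J$ can be chosen so that only one state on the face is infinite dimensional.

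\subsection{Outline summary}

\begin{itemize}
\item In \S2 we fix notation and state the results that we quote.
\item In \S3 we pass to the glued model and compute its crossings and cups.
\item In \S4 we deform the red strands and prove the splitting theorem.
\item In \S5 we introduce the potential and prove the main result.
\item In \S6 we compare with the known calculation for $\mathfrak{sl}_2$.
\end{itemize}

\section{Background structures}

Let $I$ be the Dynkin diagram of $\g$, numbered as in Bourbaki. Write $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights, and $\mathsf{Q}^+=\sum\mathbb{Z}_{\ge0}\alpha_i$. Put $c_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$, $\lambda_i=\langle\alpha_i^\vee,\lambda\rangle$ and $\lambda^*=-w_0\lambda$. Let $r\in\{1,2,3\}$ be the lacing number. Put $d_\beta=1$ for a short root and $d_\beta=r$ for a long root, and $d_i=d_{\alpha_i}$. When $r=1$ all roots count as short.

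The base ring $\Bbbk$ is a field $k$, except in \S4, where it may also be $\mathbb{Z}$ or $k[y]$ with $\deg y=2$.

\subsection{Quiver Hecke algebras with red letters}

Elements of $I$ are called black letters. Let us also be given finitely many red letters $\rho$. Each has a dominant weight $\lambda^\rho$ and monic polynomials $p_{\rho,i}(u)$ of degree $\lambda^\rho_i$ in $u$. Outside \S4 these polynomials are powers of $u$. Order the letters with the black ones first. For letters $a<b$ put $Q_{ab}=1$, except that
\[
Q_{ij}(u,v)=u^{-c_{ij}}-v^{-c_{ji}}\quad(i,j\text{ adjacent in }I),\qquad Q_{i\rho}(u,v)=p_{\rho,i}(u).
\]
Since $I$ is a tree, the other usual choices of $Q_{ij}$ differ from this one by rescaling generators over an extension of $k$.

A \emph{word} is a finite sequence of letters in which no red letter is repeated. Consider $\bigoplus_\bw\Bbbk[x]e(\bw)$, with one variable $x_a$ for each black position of the word $\bw$. The quiver Hecke algebra $\mathsf{H}$ of \cite{KL,Ro} is the algebra of operators on this space generated by the projections $e(\bw)$, the dots $x_a$, and the crossings $\tau_a$. Here $\tau_ae(\bw)$ is the Demazure operator if $w_a=w_{a+1}$. Otherwise it is the transposition $s_a$, preceded by multiplication by $Q_{w_aw_{a+1}}(x_a,x_{a+1})$ if $w_a<w_{a+1}$. A dot on the letter $i$ has degree $2d_i$.

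The algebra $\mathsf{H}$ has a basis $\tau_wx^{\mathbf{m}}e(\bw)$, where $w$ runs over permutations. For a fixed multiset of letters it is finite over the central subalgebra $\cZ$ of symmetric polynomials in the dots. It has a \emph{mirror} automorphism that reverses words. It also has an anti-automorphism fixing the generators, which turns a left module $M$ into a right module $M^t$.

Suppose the words at the bottom and at the top of a diagram are cut into consecutive blocks of prescribed contents. Let $\mathsf{P}$ and $\mathsf{P}'$ be the corresponding parabolic subalgebras, with units $e$ and $e'$. The Mackey theorem \cite[Prop.~2.18]{KL} filters the bimodule $e'\mathsf{H}e$ with quotients
\begin{equation}\label{eq:mackey}
\mathsf{P}'f'\otimes_{\mathsf D}f\mathsf{P},\qquad \mathsf D=\textstyle\bigotimes_{a,b}\mathsf{H}(\gamma_{ab}).
\end{equation}
There is one quotient for each matrix $(\gamma_{ab})$ recording the letters that run from bottom block $b$ to top block $a$. The algebra $\mathsf D$ is embedded in $\mathsf{P}$, with unit $f$, by listing the $\gamma_{ab}$ inside block $b$ in the order of the top blocks. It is embedded in $\mathsf{P}'$, with unit $f'$, in the symmetric way.

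\begin{defn}
For a list $\br$ of red letters, let $e_\br$ be the sum of the $e(\bw)$ whose red subword is $\br$. We define:
\begin{itemize}
\item $\tT^\br=e_\br\mathsf{H}e_\br$, and $R=\tT^\emptyset$,
\item $\tB=e_{\br'}\mathsf{H}e_\br$, when $\br'$ is obtained from $\br$ by exchanging two neighbors,
\item $T^\br=\tT^\br/\mathsf{V}$, where $\mathsf{V}$ is the ideal generated by the \emph{violating} words, those that begin with a black letter,
\item $B=\tB/(\mathsf{V}'\tB+\tB\mathsf{V})$, where $\mathsf{V}'$ is the same ideal for $\br'$.
\end{itemize}
An argument $\nu\in\mathsf{Q}^+$, as in $R(\nu)$, specifies the black content.
\end{defn}

By the basis theorem, $T^\br$ and $B$ are the tensor product algebra and the braiding bimodule of \cite[\S\S4, 6]{We}. They are finite dimensional.

If $\br=\br_1\br_2$, concatenation gives a subalgebra $\tT^{\br_1}\otimes\tT^{\br_2}$ of $\tT^\br$, with unit $e$. Induction from it is written $M\circ N$. Factoring a permutation into a shuffle and a block permutation gives the following.

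\begin{lem}\label{lem:ind}
We have:
\begin{itemize}
\item $\tT e$ is projective over the subalgebra, so $\circ$ is exact. The words of $M\circ N$ are the shuffles that keep the red letters in order.
\item If $\tB$ exchanges a letter of $\br_1$ with a letter of $\br_2$, then $\tB e$ is projective over the subalgebra.
\item If $\tB$ exchanges two letters of $\br_1$, then $\tB\Lo(M\circ N)\cong(\tB\Lo M)\circ N$ naturally. The same holds for $\br_2$.
\end{itemize}
\end{lem}

\subsection{Cyclotomic quotients}

For a single red letter of weight $\lambda$, the algebra $T^\rho$ is the cyclotomic quotient $R^\lambda$. We write $R^p$ when the polynomials $p_i$ are deformed. We quote the following facts.
\begin{itemize}
\item[(C1)] For $\Bbbk=k$ or $k[y]$ and homogeneous $p_i$, each $R^p(\nu)$ is free of finite rank over $\Bbbk$. The bimodules defining induction $F_i$ and restriction $E_i$ are projective on both sides \cite[Thm.~4.5]{KK}.
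\item[(C2)] The Grothendieck group of projective $R^\lambda$-modules is a form of the simple $\g$-module $V(\lambda)$, with $E_i$ and $F_i$ acting as Chevalley generators. If $M$ has weight $\mu$ and $E_iM=0$, then $E_iF_iM=\bigoplus_{0\le a<\mu_i}x^aM$ \cite[Thms.~5.2, 6.2]{KK}.
\item[(C3)] Each $R^\lambda(\nu)$ is a symmetric algebra \cite{We,SVV}.
\end{itemize}
In particular $\dim R^\lambda(\nu)$ does not depend on $k$, and $R^\lambda(\nu)$ is a matrix algebra when $\lambda-\nu$ is an extremal weight.

\subsection{Root modules}

The next facts are from \cite{BKM,KlL}.
\begin{itemize}
\item[(R1)] For each positive root $\beta$ there is a finitely generated graded $R(\beta)$-module $D_\beta$ with endomorphism ring $k[\xi_\beta]$, where $\deg\xi_\beta=2d_\beta$. It is free of finite rank over this ring, and $D_\beta/\xi_\beta$ is cuspidal for a convex order. Consequently, if $\beta=\beta'+\beta''$ with both terms nonzero, then $e(\beta',\beta'')$ and $e(\beta'',\beta')$ are not both nonzero on $D_\beta$.
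\item[(R2)] $R(\gamma)$ has a chain of two-sided ideals with quotients $D_\pi\otimes_{S_\pi}D_\pi^t$, one for each partition $\pi$ of the form $\gamma=\sum m_\beta\beta$. Here $D_\pi$ is a summand of an induction product of the $D_\beta^{\circ m_\beta}$. It is free of finite rank over its endomorphism ring
\[
S_\pi=\textstyle\bigotimes_\beta k[\xi_{\beta,1},\dots,\xi_{\beta,m_\beta}]^{\mathfrak{S}_{m_\beta}}.
\]
\item[(R3)] $R(\gamma)$ has finite global dimension.
\end{itemize}
Since $S_\pi$ is a polynomial ring, (R2) and (R3) show that $R(\gamma)$ has a finite resolution by finitely generated projective bimodules.

\subsection{Link homology}

\subsubsection{Plats}

Present $K$ as a positive braid word with $m$ crossings, closed by a row of cups below and a row of caps above. Each strand of the braid is a red letter. A strand oriented up has the color of its component as its weight, and a strand oriented down has the dual weight. The crossings separate the levels $0,\dots,m$.

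\begin{lem}\label{lem:plat}
There is such a presentation in which:
\begin{itemize}
\item every cup and every cap has its up strand on the left,
\item at some level $h_1$ all up strands are to the left of all down strands, and at another level $h_2$ they are all to the right.
\end{itemize}
\end{lem}

\begin{proof}
Start with any plat. Inserting a crossing next to a cup or cap, or a full twist just above the cups, changes only the framing. The first move arranges the first condition, and enough full twists make the braid positive. Any positive permutation braid occurs as an initial segment of a positive word for the full twist. Two more full twists therefore arrange the second condition.
\end{proof}

The lowest weight of $V(\lambda)$ is $\lambda-\nu_\lambda$, where $\nu_\lambda=\lambda+\lambda^*$. Let $L_\lambda$ be the simple module of the matrix algebra $R^\lambda(\nu_\lambda)$. If $\rho$ and $\rho'$ have weights $\lambda$ and $\lambda^*$, then $L_\lambda$ extends to a $T^{\rho\rho'}$-module supported on the words that begin with $\rho$ and end with $\rho'$. This is the module of a cup \cite[\S7]{We}. Let $\bL$ be the induction product of these modules for the row of cups. No nontrivial shuffle keeps the red letters in order, so $\bL$ is just their outer tensor product. Define $\bL'$ in the same way for the caps.

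By \cite[\S\S6--8]{We}, $\cH_\g(K,\lambda)$ is the cohomology of
\begin{equation}\label{eq:C}
\cC=\bL'^{\,t}\Lo_{T_m}B_m\Lo_{T_{m-1}}\cdots\Lo_{T_1}B_1\Lo_{T_0}\bL .
\end{equation}
Here $T_h$ is the algebra for level $h$, with the black content of $\bL$. The graded Euler characteristic of $\cC$ is the Reshetikhin--Turaev invariant. At $q=1$ this is $\pm\prod\dim V(\lambda)$, so \emph{the homology is never zero}.

\subsubsection{Strata}

Fix a level. A \emph{type} $\bn=(\nu_\rho)$ assigns an element of $\mathsf{Q}^+$ to each red letter, with the prescribed total. Write $\bn'\succeq\bn$ if, for each initial segment of the red letters, the sum of $\nu'_\rho-\nu_\rho$ over that segment lies in $\mathsf{Q}^+$. Put
\[
\tA_\bn=\textstyle\bigotimes_\rho\tT^\rho(\nu_\rho),\qquad A_\bn=\bigotimes_\rho R^{\lambda^\rho}(\nu_\rho),\qquad\Delta_\bn=\tT e_\bn\otimes_{\tA_\bn}A_\bn ,
\]
where $e_\bn$ is the unit of $\tA_\bn$. Then $\Delta_\bn$ is a $(T,A_\bn)$-bimodule, projective on the right. The algebra $T$ is standardly stratified with these standard modules \cite[\S5]{We}; see also \cite{LW}. We use this in the following form.
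\begin{itemize}
\item[(S)] Let $U$ be an upper set of types, and let $T_U$ be the ideal generated by the $e_\bn$ with $\bn\in U$. Then the bimodule $T_U$ is filtered by the $\Delta_\bn\otimes_{A_\bn}\Delta_\bn^t$ with $\bn\in U$, and $T/T_U$ is filtered by those with $\bn\notin U$.
\end{itemize}

\subsection{Further conventions}\label{ss:conv}

Choose polynomials $f_i\in uk[u]$ for $i\in I$. The \emph{potential} is the central element
\[
z=\sum_\bw\ \sum_{a\text{ black}}f_{w_a}(x_a)e(\bw).
\]
It makes each of our algebras a $k[z]$-algebra. On a tensor product of algebras we use $z\otimes1+1\otimes z$, and on $k$ we use $z=0$. The two actions of $z$ agree on all the bimodules above, and $z$ kills $\bL$ and $\bL'$. We forget the internal grading when using $z$.

For $k[z]$-algebras $A$ and $A'$, let $D(A',A)$ be the bounded above derived category of dg modules over $A'\Lo_{k[z]}A^{\mathrm{op}}$. Derived tensor products lift to these categories, where they are again associative and exact. An object with cohomology in a single degree is a shift of an ordinary bimodule. So whenever a derived tensor product of bimodules lies in a single degree, its value in $D(A',A)$ is the evident one. We say that an object is \emph{filtered} by a list of objects if it is an iterated extension of them, each used once.

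Formula \eqref{eq:C} now defines an object of $D(k,k)=D^-(\Lambda)$, where $\Lambda=k[\epsilon]/(\epsilon^2)$ and $\epsilon$ has degree $-1$. For $N\in D^-(\Lambda)$, let $\hat H(N)$ be the homology of $d+\epsilon$ on $\prod_nN^n$. This is the periodic homology of a mixed complex \cite{Lo}. It is invariant under quasi-isomorphism and takes triangles to exact sequences.

\begin{lem}\label{lem:tate}
We have:
\begin{itemize}
\item $\hat H(N)=0$ if $N$ is a direct sum of shifts of $\Lambda$,
\item $\hat H(N)=\prod_nH^n(N)$ if $\epsilon$ acts by zero,
\item $\hat H(N)$ is finite dimensional if $H^*(N)$ is.
\end{itemize}
\end{lem}

\begin{proof}
The first two claims are immediate. The third follows from the second by truncation.
\end{proof}

\section{Glued model}

\subsection{Removing the cyclotomic relation}

\begin{prop}\label{prop:tilde}
We have $T\Lo_{\tT}T\cong T$ and $\tB\Lo_{\tT}T\cong B$. Consequently
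\begin{equation}\label{eq:Ctilde}
\cC\cong\bL'^{\,t}\Lo_{\tT_m}\tB_m\Lo_{\tT_{m-1}}\cdots\Lo_{\tT_1}\tB_1\Lo_{\tT_0}\bL .
\end{equation}
\end{prop}

Before proving this, we express $F_i$ as a cone. Put $P_i=R(\alpha_i)=k[x]$ and $F_iM=T\otimes_{\tT}(M\circ P_i)$. For one red letter, the next lemma is a form of the exact sequence of Kang and Kashiwara \cite{KK}.

\begin{lem}\label{lem:cone}
For a finite dimensional $T$-module $M$, there is a $k[x]$-linear exact sequence
\[
0\to P_i\circ M\to M\circ P_i\to F_iM\to0 .
\]
\end{lem}

\begin{proof}
No word of $M$ is violating. By the Mackey theorem, the violating part of $M\circ P_i$ is therefore the $R(\alpha_i)\otimes\tT$-module $P_i\otimes M$. Adjunction gives the first map, and its cokernel is $F_iM$. The source and target are free $k[x]$-modules of the same finite rank. Since the cokernel is finite dimensional, the map is injective.
\end{proof}

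\begin{proof}[Proof of Proposition \ref{prop:tilde}]
Let $\bw$ be a word that is not violating. We have
\[
Te(\bw i)=F_i\bigl(Te(\bw)\bigr),\qquad Te(\bw\rho)=Te(\bw)\circ\tT^\rho(0).
\]
For the second equality, note that the right side has no violating words, and that it is the quotient of $\tT e(\bw\rho)$ by a submodule generated by violating words.

Call a module \emph{null} if it has a resolution by summands of sums of modules $\tT e(\mathbf v)$ with $\mathbf v$ violating. Null modules are killed by $T\Lo_{\tT}-$. They are closed under extensions and under $-\circ N$, and they include every $P_i\circ N$. By Lemma \ref{lem:cone} and induction on $\bw$, the kernel of $\tT e(\bw)\to Te(\bw)$ is null. This proves the first isomorphism.

The right module $e(i\mathbf v)\tB=P_i^t\circ e(\mathbf v)\tB$ is null. So violating words act by zero on $\tB\otimes_{\tT}T$, and this bimodule equals $B$. It remains to show that $\Tor^{\tT}_{>0}(\tB,M)=0$ for $M=Te(\bw)$.

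If $\bw$ ends with the second of the two exchanged red letters, this follows from the second part of Lemma \ref{lem:ind}. By the third part, the vanishing persists when a red letter is appended. When a black letter $i$ is appended, Lemmas \ref{lem:ind} and \ref{lem:cone} show that $\Tor_{>1}(\tB,F_iM)=0$ and that $\Tor_1(\tB,F_iM)$ embeds in the free $k[x]$-module $P_i\circ(\tB\otimes M)$. But $F_iM$ is a torsion $k[x]$-module, so $\Tor_1$ vanishes too.
\end{proof}

\subsection{States}

\begin{defn}
A \emph{state} $\bs=(\bn_0,\dots,\bn_m)$ is a choice of type at each level. Put
\[
X_h=\Delta_{\bn_h}^t\Lo_{T_h}B_h\Lo_{T_{h-1}}\Delta_{\bn_{h-1}},\qquad M=\Delta_{\bn_0}^t\Lo_{T_0}\bL,\qquad M'=\Delta_{\bn_m}^t\Lo_{T_m}\bL',
\]
and define
\[
\cC_\bs=M'^{\,t}\Lo_{A_{\bn_m}}X_m\Lo\cdots\Lo X_1\Lo_{A_{\bn_0}}M\ \in D(k,k).
\]
\end{defn}

Insert the bimodule $T_h$ at each level of \eqref{eq:C} and apply (S). This shows that $\cC$ is filtered by the finitely many $\cC_\bs$. We now compute their ingredients.

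\subsubsection{Crossings}

\begin{prop}\label{prop:cross}
Suppose a crossing takes the red letters $\sigma\rho$ at the bottom to $\rho\sigma$ at the top, and let $\bn$ and $\bn'$ be the types below and above it. The corresponding complex $X$ is zero unless, for some $\gamma\in\mathsf{Q}^+$,
\[
\nu'_\sigma=\nu_\sigma+\gamma,\qquad\nu'_\rho=\nu_\rho-\gamma,
\]
and all other entries agree. In that case let $A''$ be the algebra obtained from $A_\bn$ by replacing $\nu_\rho$ with $\nu_\rho-\gamma$. Then, in $D(A_{\bn'},A_\bn)$,
\[
X\cong A_{\bn'}f'\Lo_{A''\otimes R(\gamma)}fA_\bn .
\]
Here the idempotents $f$ and $f'$ place $\gamma$ at the right end of the blocks of $\rho$ and $\sigma$, respectively.
\end{prop}

\begin{proof}
By Proposition \ref{prop:tilde},
\[
X\cong A_{\bn'}\Lo_{\tA_{\bn'}}e_{\bn'}\tB e_\bn\Lo_{\tA_\bn}A_\bn .
\]
Apply \eqref{eq:mackey} to the middle factor, naming each block by its red letter. Then $X$ is filtered by the complexes $A_{\bn'}f'\Lo_{\mathsf D}fA_\bn$. The red letter $a$ belongs to the entry $\gamma_{aa}$.

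If $fA_\bn\ne0$, each bottom block must begin with its red letter. So $\gamma_{ab}=0$ whenever $a$ precedes $b$ at the top. Likewise, if $A_{\bn'}f'\neq0$, then $\gamma_{ab}=0$ whenever $b$ precedes $a$ at the bottom. The only off-diagonal entry that can survive is $\gamma=\gamma_{\sigma\rho}$, and it is determined by the two types.

For this matrix $\mathsf D=\tA''\otimes R(\gamma)$, and $\tA''$ acts on both modules through $A''$. Proposition \ref{prop:tilde} allows us to replace $\tA''$ by $A''$.
\end{proof}

Thus $X$ is $\mathcal{F}_\gamma\Lo_{R(\gamma)}\mathcal{E}_\gamma$ on the two strands that cross, and it is the identity on the others. Here
\[
\mathcal{F}_\gamma=R^{\lambda^\sigma}(\nu_\sigma+\gamma)f',\qquad\mathcal{E}_\gamma=fR^{\lambda^\rho}(\nu_\rho).
\]
If $\gamma=0$, then $X$ is the identity bimodule.

\subsubsection{Cups}

By Proposition \ref{prop:tilde} we have $M\cong A_\bn\Lo_{\tA_\bn}e_\bn\bL$. This is zero unless the entries $\nu,\nu^*$ of $\bn$ on the two strands of each cup satisfy $\nu+\nu^*=\nu_\lambda$. In that case $M$ is the outer product, over the cups, of the complexes
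\[
M_\nu=R^{\lambda^*}(\nu^*)\Lo_{\tT^{\rho'}(\nu^*)}e(\nu,\nu^*)L_\lambda .
\]
The same description applies to $M'$.

\begin{prop}\label{prop:cup}
The complex $M_\nu$ has cohomology in a single degree, where it is an invertible $\bigl(R^\lambda(\nu),R^{\lambda^*}(\nu^*)^{\mathrm{op}}\bigr)$-bimodule. If $c$ is a power sum of positive degree in the dots on one black letter, then $c\otimes1+1\otimes c$ acts on it by zero.
\end{prop}

\begin{proof}
Put $A=R^{\lambda^*}(\nu^*)$, and let $\bar A$ be its mirror image. So $\bar A$ is the quotient of $\tT^{\rho'}(\nu^*)$ by the words that end with a black letter. It acts on $N=e(\nu,\nu^*)L_\lambda$, and
\[
M_\nu\cong W\Lo_{\bar A}N,\qquad W=A\Lo_{\tT}\bar A .
\]
We show that both $W$ and $N$ are invertible.

The mirror image of Lemma \ref{lem:cone} expresses $\bar Ae(j\bw)$ as the cone of $Y\circ P_j\to P_j\circ Y$, where $Y=\bar Ae(\bw)$. The functor $A\Lo_{\tT}-$ kills $P_j\circ Y$ and sends $Y\circ P_j$ to $F_j(A\Lo_{\tT}Y)$. By induction,
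\[
We(j_1\cdots j_n\rho')\cong Ae(\rho'j_n\cdots j_1)[n].
\]
So $W$ lies in one degree and is free of rank one over $A$. By symmetry it is also free of rank one over $\bar A$. The right action therefore gives an injection $\bar A\to\End_A(W)^{\mathrm{op}}$ between algebras of equal dimension, and $W$ is invertible.

As an $R^\lambda(\nu)$-module, $N$ is the sum of the $E_{j_1}\cdots E_{j_n}L_\lambda$ over all sequences of content $\nu^*$. These modules are projective by (C1). Their classes span the weight space by (C2), because $[L_\lambda]$ is a lowest weight vector. So $N$ is a projective generator. The mirror argument shows that $N$ is a projective generator over $\bar A$, and in particular faithful. Finally, by adjunction and (C2), the dimensions of $\End_{R^\lambda(\nu)}(N)$ and of $\bar A$ are sums of matrix coefficients at the lowest vector of $V(\lambda)$ and at the highest vector of $V(\lambda^*)$, respectively. The Chevalley involution matches these sums. So $\bar A=\End_{R^\lambda(\nu)}(N)$, and $N$ is invertible.

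The last claim holds because a central element of positive degree kills the graded simple module $L_\lambda$.
\end{proof}

\subsubsection{Finite states}

\begin{cor}\label{cor:finite}
Let $K$ be a knot. Suppose that, at some level of the state $\bs$, one of the factors $R^{\lambda^\rho}(\nu_\rho)$ is a matrix algebra or zero. Then $H^*(\cC_\bs)$ is finite dimensional.
\end{cor}

\begin{proof}
We may forget $z$. Resolve each $R(\gamma)$ by finitely generated projective bimodules. This places $\cC_\bs$ in the thick subcategory generated by the complex in which every $\mathcal{F}_\gamma\Lo_{R(\gamma)}\mathcal{E}_\gamma$ is replaced by $\mathcal{F}_\gamma\otimes_k\mathcal{E}_\gamma$. In that complex the strands no longer interact at crossings. It is the cyclic derived tensor product of the bimodules met in travelling once around $K$, with opposite algebras used on the down strands.

These bimodules are finite dimensional, and they are projective on both sides by (C1) and Proposition \ref{prop:cup}. Cut the cycle at the given factor. We obtain the Hochschild homology of a matrix algebra with coefficients in a finite dimensional bimodule, or zero.
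\end{proof}

\section{Splitting}

\subsection{Change of base}

\begin{lem}\label{lem:base}
Let $\Bbbk$ be $\mathbb{Z}$ or $k[y]$. Suppose the cup modules have graded lifts that are free of finite rank over $\Bbbk$. Then \eqref{eq:Ctilde} is represented by a bounded above complex of graded free $\Bbbk$-modules of finite rank, and its formation commutes with base change to a field.
\end{lem}

\begin{proof}
The algebras $\tT_h$ are Noetherian, and $\tB_h$ is finitely generated over $\tT_h$. Working from the right, replace the complex at each level by a bounded above complex of finitely generated graded projective modules. All terms are flat over $\Bbbk$ by the basis theorem, so these quasi-isomorphisms survive base change.
\end{proof}

\begin{cor}\label{cor:field}
If $\cH_\g(K,\lambda)$ is infinite dimensional over $\mathbb{C}$, then it is infinite dimensional over every field.
\end{cor}

\begin{proof}
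Choose a graded lattice in the rational module $L_\lambda$, stable under the integral form of $R$. Its reduction to any field is a module over the matrix algebra $R^\lambda(\nu_\lambda)$ of the same dimension as $L_\lambda$, so it is $L_\lambda$. Now apply Lemma \ref{lem:base} and the universal coefficient theorem.
\end{proof}

From now on $k=\mathbb{C}$.

\subsection{Unfolding}

\begin{defn}\label{def:unfold}
Let $\Gamma$ be the graph with vertex set $I\times k$ in which $(i,a)$ and $(j,b)$, for $i<j$, are joined when $Q_{ij}(a,b)=0$. We regard the component $I\times\{0\}$ as the Dynkin diagram of $\g$, and all other edges as simple.

The component containing $I\times\{1\}$ consists of the $(i,a)$ with $a^{r/d_i}=1$. It is the Dynkin diagram of $\g^\sharp$. For $\kappa=\sum\kappa_i\omega_i$ we put $\kappa^\sharp=\sum\kappa_i\omega_{(i,1)}$.
\end{defn}

A maximal ideal of $\cZ$ is the same thing as a multiset of vertices of $\Gamma$. The next lemma is an instance of Webster's unfurling \cite{WeU}.

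\begin{lem}\label{lem:unfold}
Let the $p_{\rho,i}\in k[u]$ be arbitrary monic polynomials. The completion of $\mathsf{H}$ at a maximal ideal of $\cZ$ is isomorphic to the completion at $0$ of the algebra $\mathsf{H}$ for $\Gamma$, with the corresponding black content. In the latter, the weight of $\rho$ at $(i,a)$ is the order of vanishing of $p_{\rho,i}$ at $a$. The isomorphism is compatible with the projection of words from $\Gamma$ to $I$.
\end{lem}

\begin{proof}
Both algebras act faithfully on a sum of power series rings indexed by words for $\Gamma$. Use the local coordinate $X=x$ at $(i,0)$, and $X=x^{r/d_i}-a^{r/d_i}$ at $(i,a)$ when $a\ne0$. In these coordinates each $Q_{ij}$ and each $p_{\rho,i}$ is a unit times the corresponding polynomial for $\Gamma$. For two equal vertices, the Demazure operators in $x$ and in $X$ differ by a unit. For the vertices $(i,a)$ and $(i,b)$ with $a\ne b$, the Demazure operator is a unit times $s-1$, so it may be replaced as a generator by the transposition $s$. The two algebras of operators therefore coincide.
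\end{proof}

\begin{lem}\label{lem:erase}
The complex \eqref{eq:Ctilde} for $\g_1\oplus\g_2$ is the tensor product of the complexes for $\g_1$ and $\g_2$. It is unchanged when a component of $K$ with color $0$ is erased.
\end{lem}

\begin{proof}
Regard $\tT$ as a category whose objects are words. Send a word to the pair of words obtained by deleting the black letters of $\g_2$, respectively of $\g_1$, and do the same for diagrams. Since $Q=1$ between letters of different summands, this respects the defining relations of $\mathsf{H}$. It is surjective on objects and bijective on the standard bases. So it gives an equivalence $\tT\simeq\tT_{\g_1}\otimes\tT_{\g_2}$, under which $\tB$, $\bL$ and $\bL'$ become outer products.

For the second claim, delete the red letters of weight $0$ in the same way. A crossing that involves one of them becomes the identity bimodule.
\end{proof}

\subsection{Deformed cups}

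Let a component of $K$ have color $\lambda=\mu+\kappa$. Take $\Bbbk=k[y]$, and give its up strands the polynomials
\[
p_i(u)=u^{\mu_i}(u-y^{d_i})^{\kappa_i}.
\]
At $y=1$, Lemma \ref{lem:unfold} assigns to these strands the weight $\eta=(\mu,\kappa^\sharp)$ of $\g\oplus\g^\sharp$.

\begin{lem}\label{lem:defcup}
There are homogeneous polynomials $p^*_i$ for the down strands, and a graded $\tT^{\rho\rho'}$-module $L^p$, free of finite rank over $k[y]$, with the following properties:
\begin{itemize}
\item at $y=0$ we have $p_i^*=u^{\lambda^*_i}$ and $L^p=L_\lambda$,
\item at $y=1$, Lemma \ref{lem:unfold} takes $p^*$ to the weight $\eta^*$ and $L^p$ to $L_\eta$.
\end{itemize}
\end{lem}

\begin{proof}
By (C1), $R^p(\nu_\lambda)$ is a graded flat deformation of a matrix algebra. So it is a matrix algebra over $k[y]$. Let $L^p$ be its column module. Since $E_iL^p$ is projective, $\End(E_iL^p)$ is free over $k[y]$ and commutes with base change. Its rank is $\lambda_i^*$ by adjunction and (C2). Let $p_i^*$ be the characteristic polynomial of multiplication by the dot on this algebra.

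Then $p_i$ kills the first dot on $L^p$, and $p_i^*$ kills the last dot, whenever the letter there is $i$. These are the only relations needed to extend $L^p$ to a $\tT^{\rho\rho'}$-module on which crossings with red letters act by zero. The first property is clear.

Now put $y=1$. By Lemma \ref{lem:unfold}, $L^p$ becomes a simple $R^\eta$-module. It has the lowest weight, because $R^p(\nu_\lambda+\alpha_i)=0$ for all $i$. So it is $L_\eta$. The algebra $\End(E_iL^p)$ becomes $\prod_a\End(E_{(i,a)}L_\eta)$. The factor indexed by $a$ has dimension $\eta^*_{(i,a)}$, and the dot acts on it with the single eigenvalue $a$. This proves the second property.
\end{proof}

\begin{proof}[Proof of the splitting theorem]
Use Lemma \ref{lem:defcup} for every cup and cap, and let $\cC_y$ be the complex given by Lemma \ref{lem:base}. By Proposition \ref{prop:tilde}, the cohomology of $\cC_y/(y)$ is $\cH_\g(K,\mu+\kappa)$.

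At $y=1$, the algebra $\cZ$ acts on $\bL$ by a character. Completing all algebras and bimodules at that character is a flat base change, and it does not alter \eqref{eq:Ctilde}. The same is true of the completion at $0$ for $\g\oplus\g^\sharp$. By Lemmas \ref{lem:unfold}, \ref{lem:erase} and \ref{lem:defcup}, the cohomology of $\cC_y/(y-1)$ is therefore $\cH_\g(K,\mu)\otimes\cH_{\g^\sharp}(K,\kappa^\sharp)$.

The internal grading induces a filtration of $\cC_y/(y-1)$ that is finite in each cohomological degree. Its associated graded complex is $\cC_y/(y)$, and this gives the spectral sequence.
\end{proof}

\section{Potential}

\begin{defn}
Let $J\subset I$ be a nonempty connected subdiagram, and let $\theta$ be the highest short root of its root system. The triple $(\g,J,\lambda)$ is \emph{admissible} if $\lambda_j=\langle\alpha_j^\vee,\theta\rangle$ for all $j\in J$, and one of the following holds:
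\begin{itemize}
\item $\g$ is simply laced,
\item $J=I$,
\item $\g$ has type $C_n$ and $J=\{l,\dots,n\}$ with $l<n$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:adm}
If $(\g,J,\lambda)$ is admissible and $K$ is a knot, then $\cH_\g(K,\lambda)$ is infinite dimensional.
\end{thm}

We fix such data through \S\ref{ss:summand}. For $\nu\in\mathsf{Q}^+$, let $\delta(\nu)$ be the sum of the coefficients of $\nu$ outside $J$. We take
\[
f_i=0\quad(i\in J),\qquad f_i(u)=t_iu+t_i'u^2\quad(i\notin J),
\]
with generic constants $t_i,t_i'\in k$.

\subsection{Vanishing states}

\begin{prop}\label{prop:vanish}
If $\delta(\gamma)>0$ at some crossing of the state $\bs$, then $\hat H(\cC_\bs)=0$.
\end{prop}

Two lemmas are needed. The first is a version of the familiar fact that matrix factorizations are supported at the critical points of the potential.

\begin{lem}\label{lem:deriv}
Let $C$ be a $k[z]$-algebra in which $z$ is not a zero divisor. Suppose $C$ has a $k$-linear derivation $\partial$ with $\partial z=1$. Then $\hat H(X\Lo_CY)=0$ for all $X\in D(k,C)$ and $Y\in D(C,k)$.
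\end{lem}

\begin{proof}
We may regard $Y$ as a complex of $C/(z)$-modules. The formula
\[
c\longmapsto\sum_{n\ge0}\frac{z^n}{n!}\,(\partial^nc\bmod z)
\]
defines a homomorphism of $k[z]$-algebras $C\to(C/(z))[[z]]$ that is the identity modulo $z$. So $Y'=Y[[z]]$ is an object of $D(C,k[z])$, and $Y'\Lo_{k[z]}k\cong Y$. The object $X\Lo_CY'$ lies in $D(k,k[z])=D^-(k)$, so it is a direct sum of shifts of $k$. It follows that $X\Lo_CY$ is a direct sum of shifts of $\Lambda$. Now use Lemma \ref{lem:tate}.
\end{proof}

The potential acts on the root module $D_\beta$ by a polynomial $g_\beta(\xi_\beta)$.

\begin{lem}\label{lem:root}
If $\delta(\beta)>0$, then $g_\beta'(0)\ne0$.
\end{lem}

\begin{proof}
Let $c_{i,n}$ be the sum of the $n$-th powers of the dots on the letter $i$. The constants are generic and there are finitely many roots. So it suffices to find $i\notin J$ and $n\in\{1,2\}$ such that $c_{i,n}$ acts by a nonzero multiple of $\xi_\beta$.

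The algebra $\cZ$ acts on $D_\beta/(\xi_\beta-1)$ by a character, which is a multiset of vertices of $\Gamma$. Suppose this multiset meets two components of $\Gamma$. Crossings between different components are invertible after Lemma \ref{lem:unfold}. In any word of the module we could then move the letters of one component either to the front or to the back, contradicting (R1). So the multiset lies in one component.

That component is not $I\times\{0\}$. If it were, every element of $\cZ$ of positive degree would kill $D_\beta$, whereas $D_\beta$ is infinite dimensional and finite over $\cZ$. So all eigenvalues of dots are nonzero.

If $\g$ is simply laced, the eigenvalues all equal one number $a$. Take any $i\notin J$ with coefficient $b>0$ in $\beta$. Then $c_{i,1}$ acts by $ba\,\xi_\beta$.

In type $C_n$, let $i$ be the smallest vertex in the support of $\beta$. Then $i\notin J$, and $\alpha_i$ is short. If $\beta$ is short, then $\alpha_i$ has coefficient $1$ in $\beta$, and $c_{i,1}$ acts by $a\xi_\beta$ with $a\ne0$. If $\beta$ is long, the coefficient is $2$ and $\deg\xi_\beta=4$. Then $c_{i,1}$ acts by zero for reasons of degree. So the two eigenvalues are $\pm a$ with $a\neq0$, and $c_{i,2}$ acts by $2a^2\xi_\beta$.
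\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
By Proposition \ref{prop:cross} we can write $\cC_\bs=X\Lo_{A''\otimes R(\gamma)}Y$, where the dots of $R(\gamma)$ act nilpotently on $H^*(Y)$. By (R2), this object is filtered by the objects
\[
X_\pi\Lo_{A''\otimes S_\pi}Y_\pi,\qquad X_\pi=X\Lo_{R(\gamma)}D_\pi,\quad Y_\pi=D_\pi^t\Lo_{R(\gamma)}Y .
\]
On $A''\otimes S_\pi$ the potential is $z''+g$, where $z''\in A''$ is nilpotent and $g=\sum_{\beta,a}g_\beta(\xi_{\beta,a})$.

Some root $\beta$ in $\pi$ has $\delta(\beta)>0$. The derivation $\partial_\beta=\sum_a\partial/\partial\xi_{\beta,a}$ preserves $S_\pi$, and $h=\partial_\beta g$ has constant term $m_\beta g_\beta'(0)\ne0$. Since $S_\pi$ is finite over $\cZ$, its elements of positive degree act nilpotently on $H^*(Y_\pi)$. So $h$ acts invertibly there, and we may extend scalars to $C=A''\otimes S_\pi[h^{-1}]$ without changing the tensor product.

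In $C$ the potential is the sum of a central nilpotent element and a central element that is not a zero divisor, so it is not a zero divisor. The derivation $h^{-1}\partial_\beta$ sends it to $1$. Lemma \ref{lem:deriv} applies.
\end{proof}

\subsection{The zigzag state}

If $\delta(\nu)=0$, then $R^\lambda(\nu)$ is a cyclotomic quotient for $J$ and the weight $\theta$. The nonzero weights of that representation are the short roots, and they are extremal. So $R^\lambda(\nu)$ is a matrix algebra or zero, unless $\nu=\theta$.

Let $J_s$ be the set of short vertices of $J$. It is a tree. Its \emph{zigzag algebra} $Z$ has a basis consisting of idempotents $e_j$ and loops $c_j$ for $j\in J_s$, and arrows $a_{ij}\in e_iZe_j$ for adjacent $i,j$. We have $a_{ij}a_{ji}=c_i$, and all other products of arrows and loops are zero. The relation between zigzag algebras and adjoint representations is due to Huerfano and Khovanov \cite{HK}.

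\begin{lem}\label{lem:zigzag}
The algebra $R^\lambda(\theta)$ is Morita equivalent to $Z$. The central element $c_{j,1}$ corresponds to a nonzero multiple of $c_j$ for each $j\in J_s$.
\end{lem}

\begin{proof}
For $j\in J_s$, let $V_j$ be the simple module of $R^\lambda(\theta-\alpha_j)$, and put $G_j=F_jV_j$. These projective modules generate. By (C2) and adjunction, $\End(G_j)=k[x]/(x^2)$, where $x$ is the last dot. The element $c_{i,1}$ kills $V_j$. So it acts on $G_j$ by $x$ if $i=j$, and by zero otherwise.

For $i\ne j$, (C2) also shows that $\Hom(G_i,G_j)$ has dimension one if $i$ and $j$ are adjacent, and is zero otherwise. By (C3), for adjacent $i$ and $j$ the composite of nonzero maps $G_j\to G_i\to G_j$ is nonzero. It is not invertible, so it is a multiple of $x$. Since $J_s$ is a tree, we can rescale the loops and arrows successively to obtain the relations of $Z$.
\end{proof}

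\begin{defn}
The \emph{zigzag state} $\bs_0$ assigns, at every level, $\theta$ to each up strand and $\nu_\lambda-\theta$ to each down strand.
\end{defn}

\begin{prop}\label{prop:zig}
Up to a shift, $H^*(\cC_{\bs_0})$ is the Hochschild homology $\HH_*(Z)$. The space $\hat H(\cC_{\bs_0})$ is infinite dimensional.
\end{prop}

\begin{proof}
Every crossing has $\gamma=0$. So $\cC_{\bs_0}=M'^{\,t}\Lo_AM$, where $A$ is the common algebra of all levels.

Travel around $K$ and compose the invertible bimodules of Proposition \ref{prop:cup}. This identifies the cohomology, up to a shift, with $\HH_*(Z,Z_\phi)$, where $Z_\phi$ is the diagonal bimodule twisted by an automorphism $\phi$. Each cup and each cap changes the sign of $c_{j,1}$, and they are equal in number. So $\phi$ fixes every $c_j$.

After an inner automorphism, $\phi$ permutes the $e_j$. It then fixes them, because it fixes the $c_j$. So it multiplies the $a_{ij}$ by scalars $b_{ij}$ with $b_{ij}b_{ji}=1$. On a tree such an automorphism is inner. This proves the first claim.

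Grade $Z$ with arrows in degree one. Its graded Cartan determinant has leading term $q^{2|J_s|}$. A theorem of Bergh and Madsen \cite{BM} says that a finite dimensional positively graded algebra in characteristic zero, whose degree zero part is a product of copies of $k$ and whose graded Cartan determinant is not $1$, has nonzero Hochschild homology in infinitely many degrees. So $\HH_*(Z)$ is infinite dimensional.

Finally, the potential vanishes in $R^\lambda(\theta)$, because no letter outside $J$ occurs there. By Proposition \ref{prop:cup} it also vanishes in $R^{\lambda^*}(\nu_\lambda-\theta)$. So $z=0$ in $A$. The objects $M$ and $M'$ are shifts of ordinary $A$-modules. Their tensor product can thus be formed with $k$ in place of $k[z]$ as ground ring, and it has a model on which $\epsilon=0$. Lemma \ref{lem:tate} gives the second claim.
\end{proof}

\subsection{Isolating a face}\label{ss:summand}

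\begin{proof}[Proof of Theorem \ref{thm:adm}]
For a type $\bn$, let $\delta^+(\bn)$ be the sum of $\delta(\nu_\rho)$ over the up strands. Consider the levels $h_1$ and $h_2$ of Lemma \ref{lem:plat}. At level $h_1$ the up strands form an initial segment, so $U_1=\{\delta^+>0\}$ is an upper set. At level $h_2$ the down strands form an initial segment and the total content is fixed, so $U_2=\{\delta^+=0\}$ is an upper set.

We modify \eqref{eq:C} in three ways:
\begin{itemize}
\item $\cC^{\mathrm{quo}}$ has the quotient $T/T_{U_1}$ inserted at level $h_1$,
\item $\cC^{\mathrm{sub}}$ has the ideal $T_{U_2}$ inserted at level $h_2$,
\item $\cC^J$ has both.
\end{itemize}
There is a commutative square in $D(k,k)$:
\[
\begin{array}{ccc}
\cC^{\mathrm{sub}}&\longrightarrow&\cC\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\cC^J&\longrightarrow&\cC^{\mathrm{quo}}.
\end{array}
\]
By (S), the cones of the left and bottom maps are filtered, up to a shift, by states in which $\delta^+$ is zero at one of the two levels and positive at the other. If such a state is nonzero, it has a crossing with $\delta(\gamma)>0$. By Proposition \ref{prop:vanish}, the left and bottom maps induce isomorphisms on $\hat H$. It follows that $\hat H(\cC^J)$ is a direct summand of $\hat H(\cC)$.

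The object $\cC^J$ is filtered by the states with $\delta^+=0$ at both levels, and $\bs_0$ is among them. Let $\bs$ be any one of them with $\hat H(\cC_\bs)$ infinite dimensional. By Proposition \ref{prop:vanish}, $\delta(\gamma)=0$ at every crossing. So $\delta(\nu_\rho)=0$ for every up strand at every level. By Corollary \ref{cor:finite} and Lemma \ref{lem:tate}, none of the algebras $R^\lambda(\nu_\rho)$ is a matrix algebra or zero. So $\nu_\rho=\theta$ for every up strand at every level.

The down strands therefore have $\nu_\rho=\nu_\lambda-\theta$ at level $0$, and $\delta(\nu_\lambda-\nu_\rho)=0$ at all levels. By Proposition \ref{prop:cup}, their algebras are Morita equivalent to $R^\lambda(\nu_\lambda-\nu_\rho)^{\mathrm{op}}$. The same argument gives $\nu_\lambda-\nu_\rho=\theta$ at every level. Hence $\bs=\bs_0$.

By Proposition \ref{prop:zig}, exactly one of the finitely many terms in the filtration of $\cC^J$ has infinite dimensional $\hat H$. So $\hat H(\cC^J)$ and $\hat H(\cC)$ are infinite dimensional. By Lemma \ref{lem:tate}, so is $H^*(\cC)$.
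\end{proof}

\subsection{Proof of the main result}

\begin{lem}\label{lem:cases}
Suppose $\g$ is simply laced. Let $\lambda$ be a sum of two fundamental weights, or a fundamental weight that is not minuscule. Then $(\g,J,\lambda)$ is admissible for some $J$.
\end{lem}

\begin{proof}
For $\lambda=\omega_i+\omega_j$, take for $J$ the path from $i$ to $j$. This is a single vertex if $i=j$.

Otherwise $\lambda=\omega_i$, and $I$ has type $D$ or $E$. If $i$ is not a leaf, it is the vertex numbered $2$ in some subdiagram of type $D_l$ with $l\ge4$, and we take that subdiagram. The leaves that are not minuscule are the following:
\begin{itemize}
\item the vertex $2$ in $E_6$, $E_7$ or $E_8$, for which we take $J=E_6$,
\item the vertex $1$ in $E_7$ or $E_8$, for which we take $J=E_7$,
\item the vertex $8$ in $E_8$, for which we take $J=E_8$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of the main result]
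Finite dimensionality for minuscule colors is proved in \cite[\S8]{We}. Suppose that some color is not minuscule. By Corollary \ref{cor:field} we may take $k=\mathbb{C}$. Link homology is never zero, so the splitting theorem shows that $\cH_\g(K,\mu+\kappa)$ is infinite dimensional whenever $\cH_\g(K,\mu)$ or $\cH_{\g^\sharp}(K,\kappa^\sharp)$ is.

First let $\mu$ agree with $\lambda$ on one component whose color is not minuscule, and let it be zero on the others. By Lemma \ref{lem:erase}, we are reduced to the case of a knot.

If $\lambda$ is not fundamental, choose $\kappa=\omega_i+\omega_j$ with $\lambda-\kappa$ dominant. If $\lambda$ is fundamental and $\lambda^\sharp$ is not minuscule, choose $\kappa=\lambda$. In both cases $\cH_{\g^\sharp}(K,\kappa^\sharp)$ is infinite dimensional, by Lemma \ref{lem:cases} and Theorem \ref{thm:adm}.

There remain the fundamental weights that are not minuscule but have a minuscule lift. They are:
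\begin{itemize}
\item the highest short root in types $B_n$, $F_4$ and $G_2$, for which $J=I$ is admissible,
\item $\omega_i$ with $2\le i\le n$ in type $C_n$, for which $J=\{i-1,\dots,n\}$ is admissible.
\end{itemize}
Theorem \ref{thm:adm} applies to these directly.
\end{proof}

\section{Comparison: the highest short root}

When $J=I$ the potential is zero, and the glued model gives more precise information.

\begin{cor}\label{cor:tail}
Let $k=\mathbb{C}$. Let $\theta$ be the highest short root of $\g$, and let $Z$ be the zigzag algebra of the short vertices of $I$. For every knot $K$ there is an integer $n_0$ such that
\[
\cH_\g^{-n}(K,\theta)\cong\HH_{n-n_0}(Z)\qquad\text{for all large }n.
\]
\end{cor}

\begin{proof}
By Corollary \ref{cor:finite}, every state other than $\bs_0$ has bounded cohomology. Apply Proposition \ref{prop:zig}.
\end{proof}

For $\g=\mathfrak{sl}_2$ we have $Z=k[x]/(x^2)$, and $\HH_n(Z)$ has dimension one for each $n\ge1$. Present the unknot with one cup and one cap. There are three states, $\nu=2\alpha$, $\alpha$, $0$. By the proof of Proposition \ref{prop:cup}, their cohomology groups are
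\[
k,\qquad\HH_*(Z)[2],\qquad k[4].
\]
These correspond to the three terms of the standard resolution with which Webster computed this example \cite[\S8.2]{We}; see also \cite{FSS}. Corollary \ref{cor:tail} says that the infinite tail he found is the same, up to a shift, for every knot.

We also have $Z=k[x]/(x^2)$ for the vector representation of $\mathfrak{so}_{2n+1}$. In that case the splitting spectral sequence with $\mu=0$ converges to the homology for the vector representation of $\mathfrak{so}_{2n+2}$, which is finite dimensional. The whole tail cancels. This is why the last cases of the main result must be treated without unfolding.

\end{document}
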